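\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}

\title{Sharp asymptotics and further jumps of the\\ clique chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique coloring of a graph is a vertex coloring in which every maximal clique with at least two vertices receives at least two colors. We determine, up to a factor of $1+o(1)$, the number of colors needed for a clique coloring of the random graph $\Gnp$, for every edge-probability $n^{-1}\ll p\ll 1$. In particular, we find the leading constant throughout the jump at $p\approx n^{-1/2}$, where the estimates of Lichev, Mitsche and Warnke left polylogarithmic gaps, and we solve their main open problem for all $p=o(1)$.

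The answer reveals a second jump at $p\approx n^{-1/3}$, where the order of magnitude falls from $(\log n)/p$ to $(\log\log n)/p$. The leading constant also drops at $p\approx n^{-1/k}$ for every $k\ge4$. The proofs rest on two exposure arguments which show that different cliques are maximal almost independently of each other.
\end{abstract}

\section{Introduction}
The chromatic number of a sparse random graph is asymptotically the number of vertices divided by the independence number. For the variant studied in this paper the picture is more complicated: two kinds of color classes compete, and the obstructions that a class must avoid change with the density. We show that a single formula nevertheless describes the whole sparse range.

Call a set of vertices of a graph $G$ \emph{free} if it contains no inclusion-maximal clique of $G$ with at least two vertices. The \emph{clique chromatic number} $\chi_c(G)$ is the least number of parts in a partition of the vertices into free sets. Independent sets are free, and so is every subset of the neighborhood $N(v)$ of a vertex $v$.

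For the binomial random graph $\Gnp$ this parameter was first studied by McDiarmid, Mitsche and Pra{\l}at~\cite{MMP}. They proved that, for fixed $\eps>0$, whp\footnote{An event holds \emph{whp} (with high probability) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural.}
\begin{equation}\label{eq:MMP}
\chi_c(\Gnp)=(1+o(1))\frac{np}{2\log(np)}\qquad\text{if } n^{-1}\ll p\le n^{-1/2-\eps},
\end{equation}
and that the order of magnitude is $p^{3/2}n/\sqrt{\log n}$ for $n^{-1/2+\eps}\le p\le n^{-2/5-\eps}$. Between these ranges $\chi_c(\Gnp)$ falls from $n^{1/2+o(1)}$ to $n^{1/4+o(1)}$. This jump was explained by Lichev, Mitsche and Warnke~\cite[Theorem~1.1]{LMW}: for $n^{-0.6}\le p\le n^{-0.4}$, whp
\begin{equation}\label{eq:LMW}
\chi_c(\Gnp)=\tilde\Theta\biggl(\max\biggl\{\frac{e^{-np^2}np}{\log(np)},\ \frac{p^{3/2}n}{\sqrt{\log n}}\biggr\}\biggr).
\end{equation}
Here $\tilde\Theta$ hides polylogarithmic factors when $1-o(1)\le 4np^2/\log n\le 2+o(1)$, and constant factors otherwise. They asked for the order of magnitude for all $p\gg n^{-1}$ bounded away from one~\cite[Problem~1]{LMW}.

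Constant $p$ was treated by Alon and Krivelevich~\cite{AK} and by Demidovich and Zhukovskii~\cite{DZ}. More recently, Fernandez and Warnke~\cite{FW} obtained the order $(\log n)/p$ for $n^{-2/5+\eps}\ll p\ll n^{-1/3}$ and for $n^{-1/3+\eps}\ll p\ll1$. They also found the asymptotics in two ranges: whp
\begin{equation}\label{eq:FW}
\chi_c(\Gnp)=\bigl(\tfrac12+o(1)\bigr)\frac{\log n}{p}\qquad\text{if } n^{-o(1)}\le p\ll1,
\end{equation}
and $\chi_c(\Gnp)\sim\log(np^{5/2})/p$ if $(\log n)^{\omega(1)}n^{-2/5}\le p\ll n^{-1/3}$. To our knowledge, the order of magnitude remained open in windows around $n^{-1/2}$, $n^{-2/5}$ and $n^{-1/3}$, and the leading constant remained open for $p=n^{-\rho}$ with $\rho\in(0,1/3]\cup[2/5,1/2]$.

\subsection{Main contributions}
Our main result closes all of these gaps. Define
\begin{equation}\label{def:s}
\Lambda(x):=\sum_{j\ge2}\frac{x^{j-1}\,p^{\binom j2}\,e^{-np^j}}{j!},
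\qquad\text{and let $s=s(n,p)\in(0,n)$ solve}\quad \Lambda(s)=\log(n/s).
\end{equation}
There is exactly one solution, since $\Lambda$ is continuous and increasing with $\Lambda(0)=0$.

\begin{theorem}[Main result]\label{thm:main}
If $n^{-1}\ll p\ll1$, then whp $\chi_c(\Gnp)=(1+o(1))\Psi$, where
\begin{equation}\label{def:Psi}
\Psi:=\min_{t\ge0}\Bigl\{t+\frac{ne^{-pt}}{s}\Bigr\}=
\begin{cases}
n/s&\text{if } s\ge np,\\[2pt]
\bigl(1+\log(np/s)\bigr)/p&\text{if } s\le np.
\end{cases}
\end{equation}
\end{theorem}

The formula has a simple interpretation. A given set of $x$ vertices contains about $x\Lambda(x)$ maximal cliques on average, and there are roughly $(n/x)^x$ such sets. So $s$ is the largest size at which sets should be free `by chance'. One can first use $t$ neighborhoods as color classes, and then split the remaining $ne^{-pt}$ vertices into free sets of size about $s$. Theorem~\ref{thm:main} says that the best choice of $t$ gives the correct answer.

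We prove Theorem~\ref{thm:main} from scratch for $n^{-1/2-o(1)}\le p\le n^{-\Omega(1)}$. In the two outer ranges it reduces to the known results \eqref{eq:MMP} and \eqref{eq:FW}. In the range of \eqref{eq:LMW} it takes the following explicit form, with no polylogarithmic or constant factors lost.

\begin{corollary}\label{cor:jump}
If $n^{-0.6}\le p\le n^{-0.4}$, then whp $\chi_c(\Gnp)=(1+o(1))\bigl(A+\sqrt{A^2+B^2}\bigr)$, where
\[
A:=\frac{e^{-np^2}np}{4\ell},\qquad B:=\frac{p^{3/2}n}{\sqrt{6\ell}},\qquad \ell:=\log\bigl(e^{-np^2}np+p^{3/2}n\bigr).
\]
\end{corollary}

The jump at $n^{-1/2}$ turns out to be the first in an infinite sequence of transitions.

\begin{corollary}\label{cor:more}
Each of the following holds whp.
\begin{enumerate}[(i)]
\item If $p=n^{-\rho+o(1)}$ for a constant $\rho\in(0,2/5)$ such that $1/\rho$ is not an integer, then
\[
\chi_c(\Gnp)=\Bigl(1-\rho-\frac{\rho\lceil1/\rho\rceil}{2}+o(1)\Bigr)\frac{\log n}{p}.
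\]
\item If $np^k=c\log n$ for a fixed integer $k\ge3$ and a constant $c>0$, then
\[
\chi_c(\Gnp)=\Bigl(\frac12-\frac1k-\min\Bigl\{\frac{c}{k-1},\frac1{2k}\Bigr\}+o(1)\Bigr)\frac{\log n}{p}.
\]
\item If $np^3=c\log n$ for a constant $c\ge1/3$, then $\chi_c(\Gnp)=\bigl(\frac23+o(1)\bigr)(\log\log n)/p$.
\end{enumerate}
\end{corollary}

The order $(\log n)/p$ conjectured in~\cite[Section~5]{LMW} was shown in~\cite{FW} to fail near $n^{-2/5}$, and the possibility of further surprises near $n^{-1/3}$ was raised there. Part~(iii) shows that the conjecture also fails near $n^{-1/3}$.

\subsection{Organization of the paper}
Section~\ref{sec:tech} states two technical theorems, one describing free sets and one constructing colorings. They are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. In Section~\ref{sec:main} we derive Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:concl} closes with an open problem.

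\subsection{Main technical results}\label{sec:tech}
From here until the end of Section~\ref{sec:upper} we write $G=\Gnp$ and assume that
\begin{equation}\label{ass}
p=n^{-\rho+o(1)}\quad\text{for a constant }\rho\in(0,1/2],\qquad\text{and we set}\quad k:=\lceil1/\rho\rceil\ge2.
\end{equation}
Thus $np^{k-1}\ge n^{\Omega(1)}$, $np^k\le n^{o(1)}$ and $np^{k+1}\le n^{-\Omega(1)}$. Implicit constants may depend on $\rho$ and on other fixed parameters, and $n$ is always large. We abbreviate
\[
L:=\log(n/s),\qquad \theta_j:=e^{-np^j},\qquad \pi_j:=\theta_jp^{\binom j2}.
\]
The first technical theorem says that a large free set lies almost entirely in one neighborhood.

\begin{theorem}[Main technical result]\label{thm:lower}
Assume \eqref{ass}.
\begin{enumerate}[(i)]
\item There is $C=C(\rho)$ such that whp every free set $W$ satisfies $|W\setminus N(v)|\le Cs$ for some $v\in[n]$.
\item If $\rho\ge2/5$ and $\eps\in(0,1)$ is fixed, then whp every free set $W$ with $|W|>(1+\eps)s$ satisfies $|W\setminus N(v)|\le\eps s$ for some $v\in[n]$.
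\end{enumerate}
\end{theorem}

The second one will color the vertices that are left over after the neighborhoods have been used.

\begin{theorem}\label{thm:upper}
Assume \eqref{ass}, fix $\eps\in(0,1/10)$, and let $m:=\lfloor\min\{n,p^{-k/2-1}\}/(\log n)^{k+2}\rfloor$. Let $U\subseteq V'\subseteq[n]$ be fixed sets with $|U|=m$ and $|V'|\ge n-n/\log^2n$. With probability $1-o(1/n)$, the set $U$ can be partitioned into at most
\[
(1+3\eps)\cdot\frac ms\cdot\frac{\log(n/s)}{\log(m/s)}
\]
sets that are free in $G[V']$.
\end{theorem}

Both proofs use the following estimates, which show that only cliques of sizes $k$ and $k+1$ matter.

\begin{lemma}\label{lem:s}
Assume \eqref{ass}.
\begin{enumerate}[(a)]
\item We have $s=\Theta(s_*)$, where $s_*:=\min_{j\in\{k,k+1\}}p^{-j/2}(\theta_j^{-1}\log n)^{1/(j-1)}$. In particular,
\[
n^{1/2-o(1)}\le p^{-k/2}\le s=O\bigl(p^{-(k+1)/2}(\log n)^{1/k}\bigr).
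\]
\item We have $s\le n^{3/4+o(1)}$ and $\sum_{j\in\{k,k+1\}}s^{j-1}\pi_j/j!\sim L=\Theta(\log n)$.
\item If $j\in\{k,k+1\}$, $2\le i<j$ and $(i,j)\ne(2,k)$, then $s^{j-i}p^{\binom j2-\binom i2}\le n^{-\Omega(1)}$.
\item If $\rho\ge2/5$, then $np/s\le np^{k/2+1}\le n^{o(1)}$. If $\rho<2/5$, then $np/s\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\theta_{k+1}\to1$. If $\rho=1/k$, then $s_*\le n^{(k+1)/(2k)+o(1)}$. If $\rho>1/k$, then $k\ge3$ and $\theta_k\to1$, so $s_*=n^{\rho k/2+o(1)}$ with $\rho<1/(k-1)$. In both cases $s_*\le n^{3/4+o(1)}$.

Let $x=cs_*$ for a constant $c>0$. The terms of $\Lambda(x)$ with $j<k$ sum to $o(1)$, since $np^j\ge n^{\Omega(1)}$. So do the terms with $j>k+1$, since $x^{j-1}p^{\binom j2}\le x^kp^{\binom{k+1}2}(np^{k+1})^{j-k-1}$ and $x^kp^{\binom{k+1}2}=O(\log n)$. Moreover, $\max_{j\in\{k,k+1\}}s_*^{j-1}\pi_j=\log n$. Hence $\Lambda(x)<\log(n/x)$ if $c$ is small and $\Lambda(x)>\log(n/x)$ if $c$ is large. This proves (a) and (b).

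In (c) we have $i+j\ge k+3$ and the expression equals $(sp^{(i+j-1)/2})^{j-i}$, so the claim follows from (a).

If $\rho\ge2/5$, then either $k=2$ and $\rho=1/2$, or $k=3$. The first part of (d) follows. Now let $\rho<2/5$. If $\rho>1/k$, then $np/s=n^{1-\rho(k/2+1)+o(1)}\to\infty$, using $\rho<1/(k-1)$ when $k\ge4$. If $\rho=1/k$ and $k\ge4$, then $np/s\ge n^{(k-3)/(2k)-o(1)}$. Finally, let $\rho=1/3$. If $np^3\le\frac14\log n$, then $s\le n^{5/8+o(1)}\ll np$. Otherwise $np/s=\Omega(np^3/(\log n)^{1/3})\to\infty$.
\end{proof}

Besides Chernoff bounds, we use three standard inequalities; see~\cite[Chapter~2]{JLR} and~\cite{McD}. Consider a random subset of a finite set, with elements included independently. \emph{Harris's inequality} says that decreasing events are positively correlated with each other and negatively correlated with increasing events. \emph{Janson's inequality} says that the random set contains no member of a given family with probability at most $e^{-\mu+\Delta}$. Here $\mu$ is the expected number of contained members, and $\Delta$ is the expected number of unordered pairs of distinct, intersecting, contained members. The \emph{bounded differences inequality} says that if $Y$ is a function of at most $m$ independent variables, each affecting it by at most one, then $\Pr(Y\ge\E Y+x)$ and $\Pr(Y\le\E Y-x)$ are at most $e^{-2x^2/m}$ for $x\ge0$.

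\section{Lower bound: proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Call a set $S$ \emph{$\eta$-spread} if $|S\setminus N(v)|\ge\eta|S|$ for every $v\in[n]$. We show that a counterexample to Theorem~\ref{thm:lower} contains a spread set of size $\Theta(s)$, and that such sets are not free. Let $\cD$ be the event that any $k$ vertices have at most $n^{1/4}$ common neighbors. Since $np^k\le n^{o(1)}$, it holds whp.

\begin{lemma}\label{lem:extract}
Suppose that $\cD$ holds. Let $\gamma\in(0,1]$, and let $u\ge s$ be an integer. If $|W|\ge u$ and $|W\setminus N(v)|\ge\gamma u$ for all $v\in[n]$, then $W$ contains a $\gamma/(3k^2)$-spread set $S$ with $u\le|S|\le ku$.
\end{lemma}
\begin{proof}
Let $Q$ be the set of vertices $v$ with $|W\setminus N(v)|<|W|/(2k)$. Any $k$ of them would have at least $|W|/2>n^{1/4}$ common neighbors, so $|Q|\le k-1$. By the Chernoff bound for the hypergeometric distribution, some $u$-element set $S_0\subseteq W$ satisfies $|S_0\setminus N(v)|\ge u/(3k)$ for all $v\notin Q$. Let $S$ be the union of $S_0$ and, for each $v\in Q$, a set of $\lceil\gamma u\rceil$ vertices of $W\setminus N(v)$.
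\end{proof}

Vertices with very many neighbors in $S$ make it easier for $S$ to be free, but they are also unlikely to exist. For the sharp constant we must weigh these two effects against each other. Let
\[
T(S):=\bigl\{w\notin S:\ |N(w)\cap S|\ge|S|/\log n\bigr\},
\]
and let $\beta(S)$ be the proportion of vertices of $S$ with no neighbor in $T(S)$.

\begin{lemma}\label{lem:key}
Fix $\eta\in(0,1)$ and $C_0\ge1$. Uniformly over all sets $S$ of size $\sigma\in[s,C_0s]$ and all $\beta\in[0,1]$,
\[
\Pr\bigl(\cD\text{ holds, $S$ is $\eta$-spread and free, }\beta(S)=\beta\bigr)
\le\exp\Bigl(-\sigma\Bigl[(1-\beta)\log\frac1p+\varphi\,\frac\sigma s\,L-o(\log n)\Bigr]\Bigr),
\]
where $\varphi:=\beta+(1-\beta)\eta^{k-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Lemma~\ref{lem:key}]
Subsets of free sets are free. There are at most $e^{\sigma(L+1)}$ sets of size $\sigma\ge s$, and at most $n^2$ relevant pairs $(\sigma,\beta)$.

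For (i), take $\gamma=1$, $\eta=1/(3k^2)$ and $u=\lceil2\eta^{1-k}s\rceil$. For $\sigma\ge u$ we have $\varphi\sigma/s\ge2$. By Lemma~\ref{lem:key} and a union bound, whp no $\eta$-spread set with size in $[u,ku]$ is free. By Lemma~\ref{lem:extract}, every free set $W$ then satisfies $|W\setminus N(v)|<u$ for some $v$.

For (ii), take $\gamma=\eps/3$, $\eta=\gamma/(3k^2)$ and $u=\lceil(1+\eps)s\rceil$, so that $\gamma u\le\eps s$. Lemma~\ref{lem:s}(d) gives $\log(1/p)\ge(1-o(1))L$. The contribution of a pair $(\sigma,\beta)$ to the union bound is therefore at most
\[
\exp\Bigl(\sigma L\bigl[\beta-(1+\eps)\varphi+o(1)\bigr]\Bigr)\le\exp\Bigl(-\sigma L\bigl[\min\{\eps,\eta^{k-1}\}-o(1)\bigr]\Bigr),
\]
and we conclude with Lemma~\ref{lem:extract} as before.
\end{proof}

For the rest of this section we fix $S$ with $\sigma=|S|\in[s,C_0s]$. A vertex $w\notin S$ \emph{covers} a set $K\subseteq S$ if $K\subseteq N(w)$, and $K$ is \emph{uncovered} if no vertex outside $S$ covers it. Every maximal clique containing an uncovered clique lies in $S$. So a free set $S$ contains no uncovered clique with at least two vertices. As in~\cite{LMW}, we first count uncovered sets and then apply Janson's inequality inside $S$.

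Call an event \emph{negligible} if its probability is $\exp(-\omega(\sigma\log n))$. Let $\delta:=p^{2/3}$. Call $w\notin S$ \emph{heavy} if $|N(w)\cap S|>\delta\sigma$, and \emph{light} otherwise. Let
\[
J:=\bigl\{j\in\{k,k+1\}:\ \theta_j\ge p^{0.6(j-1)}\bigr\}.
\]
We always have $k+1\in J$. If $k\notin J$, then $s^{k-1}\pi_k\le p^{0.1(k-1)}n^{o(1)}=o(1)$ by Lemma~\ref{lem:s}(a). Hence
\begin{equation}\label{eq:J}
\sum_{j\in J}s^{j-1}\pi_j/j!\sim L.
\end{equation}
The next three lemmas concern only the edges between $S$ and $[n]\setminus S$.

\begin{lemma}\label{lem:heavy}
Outside a negligible event, $\sum_{w\text{ heavy}}|N(w)\cap S|\le\sigma\sqrt{\log n}$.
\end{lemma}

\begin{lemma}\label{lem:light}
Outside a negligible event, the following holds for all $j\in J$ and $R\subseteq S$. If $\cF$ is the family of $j$-subsets of $S\setminus R$ that no heavy vertex covers, then at least $\theta_j\bigl(|\cF|-\binom\sigma j/\log n\bigr)$ members of $\cF$ are uncovered.
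\end{lemma}

\begin{lemma}\label{lem:pairs}
Suppose that $k\ge3$ and $np^k\ge\sqrt{\log n}$. Outside a negligible event, there is a set $R\subseteq S$ with $|R|\le2\sigma/\log^3n$ such that every pair in $S\setminus R$ lies in at most $\sigma^{k-2}/\log n$ uncovered $k$-sets.
\end{lemma}

\subsection{Finding an uncovered clique: proof of Lemma~\ref{lem:key}}
\begin{proof}[Proof of Lemma~\ref{lem:key} assuming Lemmas~\ref{lem:heavy}--\ref{lem:pairs}]
The claimed bound is $\exp(-O(\sigma\log n))$, so negligible events may be ignored. Write $T=T(S)$. Let $\cE$ be the event that the conclusions of Lemmas~\ref{lem:heavy}--\ref{lem:pairs} hold (the last one where applicable), that $S$ is $\eta$-spread with respect to all $v\notin S$, that $\beta(S)=\beta$, and that any $k$ vertices outside $S$ have at most $n^{1/4}$ common neighbors in $S$. This event is determined by the edges between $S$ and $[n]\setminus S$.

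The vertices of $T$ are heavy, so $\cE$ implies $|T|\le\log^2n$. A union bound over $T$ and over the set of vertices of $S$ with a neighbor in $T$ gives
\begin{equation}\label{eq:E}
\Pr(\cE)\le(n+1)^{\log^2n}\,2^\sigma\,(p\log^2n)^{(1-\beta)\sigma}=\exp\bigl(-\sigma[(1-\beta)\log(1/p)-o(\log n)]\bigr).
\end{equation}
Now condition on the edges between $S$ and $[n]\setminus S$, and assume that $\cE$ holds.

Let $j\in J$. We claim that a proportion at least $\varphi-o(1)$ of the $j$-subsets of $S$ is covered by no heavy vertex. The proportion covered by heavy vertices outside $T$ is at most
\[
\sum_{w\notin T\text{ heavy}}\Bigl(\frac{|N(w)\cap S|}{\sigma}\Bigr)^2\le\frac{\sqrt{\log n}}{\log n}=o(1).
\]
To handle $T$, choose $x_1,\dots,x_j\in S$ uniformly and independently; they are distinct with probability $1-o(1)$. With probability $\beta$ the vertex $x_1$ has no neighbor in $T$, and then no vertex of $T$ covers $\{x_1,\dots,x_j\}$. At most $|T|^kn^{1/4}=o(\sigma)$ choices of $x_1$ have $k$ or more neighbors in $T$. In the remaining case $x_1$ has neighbors $w_1,\dots,w_l$ in $T$ with $1\le l\le k-1$. With probability at least $\eta^{k-1}$ we then have $x_{i+1}\notin N(w_i)$ for all $i\le l$, and again no vertex of $T$ covers the set. This proves the claim.

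Take $R$ from Lemma~\ref{lem:pairs} if that lemma applies, and $R=\emptyset$ otherwise. Let $\cU_j$ be the family of uncovered $j$-subsets of $S\setminus R$. Since $|R|=o(\sigma)$, the claim and Lemma~\ref{lem:light} give $|\cU_j|\ge(\varphi-o(1))\theta_j\binom\sigma j$. The edges inside $S$ are still independent. By \eqref{eq:J} and $\sigma\ge s$, the expected number of cliques in $\cU:=\bigcup_{j\in J}\cU_j$ is
\[
\mu=\sum_{j\in J}|\cU_j|p^{\binom j2}\ge(\varphi-o(1))\sum_{j\in J}\frac{\sigma^j\pi_j}{j!}\ge(\varphi-o(1))\,\sigma\cdot\frac\sigma s\,L.
\]

Next we show that $\Delta=o(\mu)$ in Janson's inequality. Fix $K\in\cU$, and consider the sets $K'\in\cU\setminus\{K\}$ with $|K'|=j\ge|K|$ and $|K\cap K'|=i\ge2$. Then $i<j$, and it suffices to show that the number of these sets, multiplied by $p^{\binom j2-\binom i2}$, is $o(1)$. For $(i,j)\ne(2,k)$ this follows from Lemma~\ref{lem:s}(c). Let $(i,j)=(2,k)$, so that $k\ge3$. If $np^k<\sqrt{\log n}$, then $\sigma=p^{-k/2}n^{o(1)}$, and the product is $O((\sigma p^{(k+1)/2})^{k-2})=o(1)$. Otherwise, by the choice of $R$ and Lemma~\ref{lem:s}(a), it is
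\[
O\bigl((\sigma p^{(k+1)/2})^{k-2}/\log n\bigr)=O\bigl((\log n)^{-2/k}\bigr)=o(1).
\]
Thus $S$ is free with conditional probability at most $e^{-(1-o(1))\mu}$. Together with \eqref{eq:E}, this proves the lemma.
\end{proof}

\subsection{Counting uncovered sets: proof of Lemmas~\ref{lem:heavy}--\ref{lem:pairs}}
\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
For $w\notin S$, let $Y_w:=|N(w)\cap S|$ if $w$ is heavy, and $Y_w:=0$ otherwise. These variables are independent. Since $\delta\sigma\ge p^{-1/3}$,
\[
\E p^{-Y_w/4}\le1+\sum_{d>\delta\sigma}\Bigl(\frac{e\sigma p}{d}\Bigr)^dp^{-d/4}\le1+\sum_{d>\delta\sigma}(ep^{1/12})^d\le1+\frac1n.
\]
Markov's inequality gives $\Pr(\sum_wY_w\ge\sigma\sqrt{\log n})\le e\cdot p^{\sigma\sqrt{\log n}/4}$, which is negligible.
\end{proof}

Lemma~\ref{lem:light} replaces the bounded differences argument of~\cite{LMW}, and it remains valid when $\theta_k$ is so small that $k$-cliques and $(k+1)$-cliques compete. We test random sets one at a time, and for each covered set we reveal only \emph{one} vertex covering it. This reveals so few edges that later tests are hardly affected. Deducing tail bounds from random samples is a known device; see for example~\cite{IK}.

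\begin{proof}[Proof of Lemma~\ref{lem:light}]
There are at most $2^{\sigma+1}$ pairs $(j,R)$, so it suffices to treat one of them. Condition on the set of heavy vertices and on their neighborhoods in $S$; this determines $\cF$. Let $f:=|\cF|/\binom\sigma j$, and let $X\binom\sigma j$ be the number of uncovered members of $\cF$. We may assume that $f\ge1/\log n$.

Let $M:=\lceil\sigma p^{-0.65(j-1)}\rceil$, and let $K_1,\dots,K_M$ be uniformly random $j$-subsets of $S$, independent of each other and of $G$. Step $i$ \emph{succeeds} if $K_i$ is an uncovered member of $\cF$. The probability that no step succeeds is $\E(1-X)^M$.

In step $i$ we reveal $K_i$. If $K_i\in\cF$, we also reveal the smallest light vertex $w_i$ that covers it, or that there is none. Condition on a history of the first $i-1$ steps without a success. For light $w$, let $F_w$ be the union of the sets $K_h$ with $h<i$ and $w_h=w$. Then
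\begin{equation}\label{eq:Fw}
|F_w|\le\delta\sigma\qquad\text{and}\qquad\sum_w|F_w|\le jM.
\end{equation}
All we know about a light vertex $w$ is that $F_w\subseteq N(w)$, that $|N(w)\cap S|\le\delta\sigma$, and that $K_h\not\subseteq N(w)$ whenever $w<w_h$. The last two conditions are decreasing. So the sets $N(w)\cap S$ are conditionally independent, and by Harris's inequality $w$ covers a given set $K$ with probability at most $p^{|K\setminus F_w|}$. Hence a given $K\in\cF$ is uncovered with probability at least
\[
\prod_{w\text{ light}}\bigl(1-p^{|K\setminus F_w|}\bigr)\ge(1-p^j)^n\bigl(1-z(K)\bigr),\qquad\text{where}\quad z(K):=\sum_{w:\,F_w\cap K\ne\emptyset}p^{|K\setminus F_w|}.
\]
Averaging over $K_i$, and using \eqref{eq:Fw} and $p\le\delta$, we obtain
\[
\E z(K_i)\le\sum_w\sum_{l=1}^j\binom jl\Bigl(\frac{|F_w|}\sigma\Bigr)^lp^{j-l}\le2^j\delta^{j-1}\frac{jM}{\sigma}\le n^{-\Omega(1)}.
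\]
Also $(1-p^j)^n=(1-O(np^{2j}))\theta_j$, and $np^{2j}\le n^{-\Omega(1)}$. So step $i$ succeeds with conditional probability at least $y:=\theta_j(f-1/(2\log n))$. It follows that $\E(1-X)^M\le(1-y)^M$. With $x:=\theta_j(f-1/\log n)$, Markov's inequality yields
\[
\Pr(X\le x)\le\Bigl(\frac{1-y}{1-x}\Bigr)^M\le e^{-(y-x)M}=\exp\Bigl(-\frac{\theta_jM}{2\log n}\Bigr).
\]
This is negligible, since $j\in J$ implies $\theta_jM\ge\sigma p^{-0.05}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Call a pair \emph{crowded} if it lies in more than $\sigma^{k-2}/\log n$ uncovered $k$-sets. Let $R$ be the union of a maximal family of disjoint crowded pairs. It suffices to show that the existence of $t:=\lceil\sigma/\log^3n\rceil$ disjoint crowded pairs is negligible.

Suppose that $P_1,\dots,P_t$ are such pairs. Each of them lies in at least $\sigma^{k-2}/\log n-2t\sigma^{k-3}\ge\sigma^{k-2}/(2\log n)$ uncovered $k$-sets that avoid the other pairs. Assign each pair $P_i$, and each remaining vertex of $S$, independently and uniformly to one of $g:=\lfloor\sigma/\log^6n\rfloor$ blocks. The number of uncovered $k$-sets lying within a block is always at most $n^k$, and its expectation is at least
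\[
\frac{t(\sigma/g)^{k-2}}{2\log n}\ge\frac{\sigma\log^2n}{2}.
\]
With probability $1-n^{-\omega(1)}$, all blocks have at most $b:=\lceil\log^7n\rceil$ vertices. Hence there is a partition of $S$ into blocks of size at most $b$ such that $h:=\lceil\sigma\log n\rceil$ uncovered $k$-sets lie within blocks.

We bound the probability of this last event. There are at most $\sigma^\sigma$ partitions, and for each of them at most $\binom{\sigma b^{k-1}}h\le(eb^{k-1})^h$ choices of the $h$ sets. Each chosen set meets at most $b^k$ others. By Janson's inequality, a given $w\notin S$ covers none of them with probability at most $\exp(-hp^k+hb^kp^{k+1})$. These events are independent for different $w$, so the total probability is at most
\[
\sigma^\sigma(eb^{k-1})^h\exp\bigl(-(1-o(1))hnp^k\bigr)\le\exp\bigl(-(1-o(1))h\sqrt{\log n}\bigr),
\]
which is negligible.
\end{proof}

\section{Upper bound: proof of Theorem~\ref{thm:upper}}\label{sec:upper}
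We compare the maximal cliques inside $U$ with those of a simpler model. Let
\[
\hat\theta:=\exp\bigl(-np^k(1-(\log n)^{-3/2})\bigr).
\]
In the \emph{marked model}, each $k$-subset of $U$ is marked with probability $\hat\theta$, independently of the other marks and of $G[U]$. The \emph{forbidden} sets are the marked $k$-cliques and all $(k+1)$-cliques of $G[U]$. A coloring is \emph{good} if no forbidden set is monochromatic.

A given $j$-set is forbidden with probability $\hat\pi_j$, where $\hat\pi_k:=\hat\theta p^{\binom k2}$ and $\hat\pi_{k+1}:=p^{\binom{k+1}2}$. Distinguishing whether $np^k\le\log n$ or not, we see that $\hat\theta\le(1+o(1))\max\{\theta_k,1/n\}$. Since $s^{k-1}p^{\binom k2}/n\le p^{-(k-1)/2}n^{-1+o(1)}=o(1)$, Lemma~\ref{lem:s}(b) gives
\begin{equation}\label{eq:hat}
\sum_{j\in\{k,k+1\}}s^{j-1}\hat\pi_j/j!\le(1+o(1))L.
\end{equation}
Lemma~\ref{lem:s}(a) and (b) also give $m/s\ge n^{\Omega(1)}$. We choose the class size and the number of colors as
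\[
a:=\Bigl\lfloor(1-2\eps)\,s\,\frac{\log(m/s)}{L}\Bigr\rfloor\qquad\text{and}\qquad r:=\lfloor m/a\rfloor.
\]
Then $a\le s$, $a=\Theta(s)$ and $\log r\sim\log(m/s)$.

\begin{lemma}\label{lem:couple}
The marked model can be coupled with $G[V']$ so that, with probability $1-o(1/n)$, every subset of $U$ that contains no forbidden set is free in $G[V']$.
\end{lemma}

\begin{lemma}\label{lem:most}
With probability $1-o(1/n)$, there is a good $r$-coloring of all but $O(m/\log^4n)$ vertices of $U$.
\end{lemma}

\begin{lemma}\label{lem:rest}
With probability $1-o(1/n)$, every set of at most $s$ vertices of $U$ has a good coloring with $O(\log^2n)$ colors.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemmas~\ref{lem:couple}--\ref{lem:rest}]
Take the coloring from Lemma~\ref{lem:most}. Split the uncolored vertices into $O(m/(s\log^4n))$ sets of size at most $s$, and color each of them with new colors using Lemma~\ref{lem:rest}. This gives a good coloring of $U$ with $r+o(m/s)$ colors, whose classes are free by Lemma~\ref{lem:couple}. The claimed bound follows since $1/(1-2\eps)<1+3\eps$.
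\end{proof}

\subsection{Coupling with independent marks: proof of Lemma~\ref{lem:couple}}
The size $m$ was chosen so that the $k$-cliques in $U$ overlap only mildly. We verify this by a moment calculation in the style of~\cite{JOR}. We then expose the common neighbors of one clique at a time, estimating conditional probabilities as in the Boppana--Spencer proof~\cite{BS} of Janson's inequality.

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
We first show that, with probability $1-o(1/n)$, every $k$-clique $K$ of $G[U]$ satisfies
\begin{equation}\label{eq:overlap}
\sum_{K'\ne K:\ K'\cap K\ne\emptyset}p^{|K'\setminus K|}=O(1/\log^2n),
\end{equation}
where the sum is over $k$-cliques $K'$ of $G[U]$. Fix $I\subseteq U$ of size $i\in[1,k-1]$. Let $X_I$ count the $k$-sets $K'$ with $I\subseteq K'\subseteq U$ in which all pairs not contained in $I$ are edges. Put $h:=\lceil2k\log n\rceil$ and $y:=p^{-1}(\log n)^{-k-2}\ge1$, so that $mp^{k/2}\le y$.

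Expand $X_I^h$ as a sum over sequences of $h$ sets. Suppose that the next set in a sequence has exactly $l$ vertices in the union of $I$ and the earlier sets. There are at most $(kh)^km^{k-l}$ choices for it, and it needs at least $\binom k2-\binom l2\ge(k-l)k/2$ new edges. Hence
\[
\E X_I^h\le\Bigl(\sum_{l=i}^k(kh)^k(mp^{k/2})^{k-l}\Bigr)^h\le\bigl(k(kh)^ky^{k-i}\bigr)^h.
\]
By Markov's inequality, with probability at least $1-n^{-2k}$ we have $X_I\le ek(kh)^ky^{k-i}$, and thus $X_Ip^{k-i}=O(1/\log^2n)$. A union bound over $I$ proves \eqref{eq:overlap}.

Let $V_0:=V'\setminus U$, so that $|V_0|=n-O(n/\log^2n)$. Let $\cE$ be the event that every $I\subseteq U$ with $|I|\le k-1$ has at least one and at most $2np^{|I|}$ common neighbors in $V_0$. Since $np^{k-1}\ge n^{\Omega(1)}$, Chernoff bounds give $\Pr(\cE)=1-o(1/n)$.

Condition on $G[U]$, and suppose that \eqref{eq:overlap} holds. Go through the $k$-cliques of $G[U]$ in a fixed order, and reveal for each of them all its common neighbors in $V_0$. Consider the moment just before a clique $K$ is examined. For $w\in V_0$, let $F_w$ be the union of the earlier cliques contained in $N(w)$, and call the other earlier cliques \emph{refused} by $w$. Call the history \emph{regular} if every $I\subseteq U$ with $|I|\le k-1$ lies in at most $2np^{|I|}$ of the sets $F_w$. On $\cE$, the history is regular at all times.

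Given the history, the sets $N(w)\cap U$ with $w\in V_0$ are independent. Fix $w$, and let $\Pr_w$ denote the product measure for $N(w)\cap U$ conditioned only on $F_w\subseteq N(w)$. Let $A$ be the event that $K\subseteq N(w)$. Let $B_1$ be the event that $N(w)$ contains no refused clique meeting $K$, and let $B_0$ be the same event for the refused cliques disjoint from $K$. Since $A$ and $B_0$ are independent, the probability of $A$ given the history is
\[
\Pr_w(A\mid B_0\cap B_1)\ge\Pr_w(A\cap B_1\mid B_0)=\Pr_w(A)\Pr_w(B_1\mid A\cap B_0)\ge p^k\Bigl(1-\sum_{K'}p^{|K'\setminus(K\cup F_w)|}\Bigr).
\]
Here $K'$ ranges over the earlier cliques meeting $K$, and the last step uses a union bound and Harris's inequality. If the history is regular, then for each such $K'$,
\[
\sum_{w\in V_0}p^{|K'\setminus(K\cup F_w)|}\le\sum_{I\subseteq K'\setminus K}2np^{|I|}\cdot p^{|K'\setminus K|-|I|}\le2^knp^{|K'\setminus K|}.
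\]
By \eqref{eq:overlap}, the conditional probability $q$ that $K$ has no common neighbor in $V_0$ then satisfies
\[
q\le\exp\bigl(-p^k(|V_0|-O(n/\log^2n))\bigr)\le\hat\theta.
\]

We now define the marks, using fresh randomness each time. If the history is regular, we mark $K$ whenever it has no common neighbor in $V_0$, and otherwise we mark it with probability $(\hat\theta-q)/(1-q)$. If the history is not regular, we mark $K$ with probability $\hat\theta$. We also mark with probability $\hat\theta$ each $k$-set that is not a clique, and each $k$-set if \eqref{eq:overlap} fails. Every set is marked with conditional probability exactly $\hat\theta$, so the marks have the required distribution.

Suppose that \eqref{eq:overlap} and $\cE$ hold. Then every unmarked $k$-clique in $U$, and every smaller clique in $U$, has a common neighbor in $V_0$. So every maximal clique of $G[V']$ that lies in $U$ contains a forbidden set.
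\end{proof}

\subsection{Coloring the marked model: proof of Lemmas~\ref{lem:most} and~\ref{lem:rest}}
We apply the second moment method to balanced colorings, as Achlioptas and Naor~\cite{AN} did for the ordinary chromatic number. A crude estimate suffices, because concentration amplifies a small success probability. This idea is due to Frieze~\cite{Frieze}, and the number of uncolored vertices is used as in~\cite{Luczak,Scott}.

\begin{proof}[Proof of Lemma~\ref{lem:most}]
Fix $U_0\subseteq U$ with $|U_0|=ra$. Call a map $\phi:U_0\to[r]$ \emph{balanced} if all its classes have size $a$, and let $Z$ count the good balanced colorings. By \eqref{eq:hat}, the expected number of forbidden sets in one class is
\[
\nu:=\sum_{j\in\{k,k+1\}}\binom aj\hat\pi_j\le(1+o(1))\,a\cdot\frac as\,L\le(1-\eps)a\log r.
\]
Since $\hat\pi_j\le p$, Harris's inequality shows that a balanced $\phi$ is good with probability at least $e^{-(1+2p)r\nu}$.

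Let $\phi,\psi$ be balanced, and put $a_{uv}:=|\phi^{-1}(u)\cap\psi^{-1}(v)|$. We apply Janson's inequality to the sets of size $k$ or $k+1$ that are monochromatic under $\phi$ or $\psi$, with edges and marks as the ground set. Since $\binom{a_{uv}}j\le(a_{uv}/a)^2\binom aj$,
\[
\mu\ge2r\nu-\nu\sum_{u,v}(a_{uv}/a)^2.
\]
To bound $\Delta$, fix a set $K$ in this family, and let $2\le i<j$ with $j\ge|K|$. There are $O(a^{j-i})$ sets of size $j$ in the family that meet $K$ in exactly $i$ vertices. Given that $K$ is forbidden, each of them is forbidden with probability $\hat\pi_jp^{-\binom i2}$. For $(i,j)\ne(2,k)$ the product of these two quantities is at most $n^{-\Omega(1)}$ by Lemma~\ref{lem:s}(c). For $(i,j)=(2,k)$ we have $k\ge3$, and by \eqref{eq:hat} the product is $O(L/(sp))\le n^{-\Omega(1)}$. Hence $\Delta\le r\nu n^{-\Omega(1)}$.

Using $r\nu\le m\log n$, we deduce that
\begin{equation}\label{eq:second}
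\frac{\E Z^2}{(\E Z)^2}\le\exp\bigl(mn^{-\Omega(1)}\bigr)\cdot\E_\psi\prod_{u\in[r]}r^{(1-\eps)\sum_va_{uv}^2/a},
\end{equation}
where $\phi$ is fixed and $\psi$ is a uniformly random balanced coloring. A uniformly random map $U_0\to[r]$ is balanced with probability at least $(m+1)^{-r}\ge\exp(-mn^{-\Omega(1)})$, because $(a,\dots,a)$ is the most likely vector of class sizes. So \eqref{eq:second} remains valid when $\psi$ is a uniformly random map. The $r$ factors in the product are then independent.

Fix $u$, and let $g:=\lceil\log^{10}n\rceil$. If $I$ consists of the $g$ colors $v$ with the largest values of $a_{uv}$, then
\[
\sum_va_{uv}^2/a\le a/g+\sum_{v\in I}a_{uv}.
\]
For a fixed set $I$ of $g$ colors, the last sum is binomial with parameters $a$ and $g/r$. Summing over all such $I$, and using $a,r\ge n^{\Omega(1)}$, we get
\[
\E_\psi r^{(1-\eps)\sum_va_{uv}^2/a}\le r^{a/g}\cdot r^g\cdot(1+gr^{-\eps})^a=\exp\bigl(O(a/\log^9n)\bigr).
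\]
Therefore $\Pr(Z>0)\ge(\E Z)^2/\E Z^2\ge\exp(-O(m/\log^9n))$.

Let $Y$ be the least number of vertices whose removal from $U_0$ leaves a set with a good $r$-coloring. Group the edges and marks by their largest vertex. Changing one group affects only forbidden sets containing that vertex, so it changes $Y$ by at most one. Let $x:=m/\log^4n$. If $\E Y\ge x$, then the bounded differences inequality would give $\Pr(Z>0)\le\Pr(Y=0)\le\exp(-2m/\log^8n)$, a contradiction. So $\E Y<x$, and the same inequality gives $\Pr(Y\ge2x)=o(1/n)$. Since $|U\setminus U_0|<a=o(x)$, the lemma follows.
\end{proof}

The last proof uses maximal edge-disjoint families, following Erd\H{o}s and Tetali~\cite{ET} and Krivelevich~\cite{Kriv}.

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
Let $W\subseteq U$ have size $b\in[1,s]$. By \eqref{eq:hat} and $L\le(1/2+o(1))\log n$, the expected number of forbidden subsets of $W$ is at most $b\log n$. Sets that pairwise share at most one vertex are forbidden independently. So the probability that $W$ contains $h:=\lceil8b\log n\rceil$ such forbidden sets is at most $(b\log n)^h/h!\le(e/8)^h\le n^{-8b}$. With probability $1-o(1/n)$ this happens for no $W$.

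In that case, given $W$, take a maximal family of forbidden subsets of $W$ that pairwise share at most one vertex. The pairs inside its members form a graph on $W$ with $O(b\log n)$ edges, and by maximality every forbidden subset of $W$ contains one of these pairs. By Tur\'an's theorem this graph has an independent set of size $\Omega(b/\log n)$, which we use as a color class. Repeating this on the remaining vertices exhausts $W$ in $O(\log^2n)$ rounds.
\end{proof}

\section{Main contributions: proof of Theorem~\ref{thm:main} and its corollaries}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
For the lower bound we count common non-neighbors of one vertex per color class, as in~\cite{AK,FW}. For the upper bound we first use neighborhoods as color classes, as in~\cite{BGGPS}, and then color the leftover vertices separately, as in~\cite{MMP,FW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
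By the subsequence principle we may assume that $p=n^{-\rho+o(1)}$ for a constant $\rho\in[0,1]$. Suppose first that $\rho\in(0,1/2]$, and fix $\eps\in(0,1/10)$. The minimum in \eqref{def:Psi} is attained at $t_0:=\max\{0,\log(np/s)\}/p$. With $n_0:=ne^{-pt_0}=\min\{n,s/p\}$, we have
\[
\Psi=t_0+n_0/s,\qquad n^{\Omega(1)}\le\Psi=O(p^{-1}\log n),\qquad ne^{-p\Psi}\ge n_0/e\gg\Psi\log n.
\]

\emph{Lower bound.} For a set $A$ of $t\le\Psi$ vertices, the number of vertices outside $A$ with no neighbor in $A$ is binomial with mean $(1+o(1))ne^{-pt}\gg\Psi\log n$. By Chernoff bounds, whp this number is at least $(1-\eps)ne^{-p|A|}$ for all such $A$. Assume this and the conclusions of Theorem~\ref{thm:lower}. Consider a partition of $[n]$ into $r$ free sets; we may assume that $r\le\Psi$.

Let $\rho\ge2/5$, and suppose that exactly $t$ classes have more than $(1+\eps)s$ vertices. For each such class $W$, choose $v$ with $|W\setminus N(v)|\le\eps s$. Counting the vertices adjacent to none of the chosen vertices gives
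\[
(1-\eps)ne^{-pt}\le\eps st+(1+\eps)s(r-t).
\]
Hence $(1+\eps)r\ge t+(1-\eps)ne^{-pt}/s\ge(1-\eps)\Psi$.

Let $\rho<2/5$. For every class $W$, choose $v$ with $|W\setminus N(v)|\le Cs$. The same count gives $(1-\eps)ne^{-pr}\le Csr\le Cs\Psi$. Since $np/s\to\infty$ by Lemma~\ref{lem:s}(d),
\[
pr\ge\log(np/s)-\log(p\Psi)-O(1)=(1-o(1))p\Psi.
\]

\emph{Upper bound.} Let $A$ consist of the first $\lceil t_0\rceil$ vertices, and let $V':=[n]\setminus A$. Color each vertex of $V'$ that has a neighbor in $A$ by its smallest such neighbor. These classes are free. Whp $G[A]$ has maximum degree $O(\log n)$, so $O(\log n)$ new colors suffice for $A$.

Whp at most $(1+o(1))n_0$ vertices are still uncolored, and the set of these vertices is independent of $G[V']$. Since $s\ge p^{-k/2}$, the number $m$ of Theorem~\ref{thm:upper} satisfies $m=o(n_0)$. We can thus cover the uncolored vertices by $(1+o(1))n_0/m$ subsets of $V'$ of size $m$. Whp the conclusion of Theorem~\ref{thm:upper} holds for all of these subsets. Sets that are free in $G[V']$ are free in $G$, so
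\[
\chi_c(G)\le t_0+O(\log n)+(1+3\eps+o(1))\cdot\frac{n_0}s\cdot\frac{\log(n/s)}{\log(m/s)}.
\]
If $\rho\ge2/5$, then $m=n^{1-o(1)}$ by Lemma~\ref{lem:s}(d), so the last fraction tends to $1$. If $\rho<2/5$, then that fraction is bounded and $n_0/s=1/p=o(\Psi)$. In both cases $\chi_c(G)\le(1+3\eps+o(1))\Psi$. As $\eps$ was arbitrary, the theorem follows for $\rho\in(0,1/2]$.

\emph{The outer ranges.} Let $\rho>1/2$. Then $np^2\to0$, so $\Lambda(x)\sim xp/2$ uniformly for $0<x\le n$. This gives $s\sim2\log(np)/p\gg np$. Hence $\Psi\sim np/(2\log(np))$, and the theorem follows from \eqref{eq:MMP}.

Let $\rho=0$. Put $\kappa:=\log n/\log(1/p)$, so that $1\ll\kappa\ll\log n$, and fix $\eps\in(0,1/2)$. For $x=n^{1/2+\eps}$, the term $j=\lceil\kappa\rceil$ of $\Lambda(x)$ is at least $e^{-1}(n^\eps p^{1/2}/j)^{j-1}>\log n$. For $x=n^{1/2-\eps}$, the $j$th term is at most $n^\kappa e^{-n^\eps}/j!$ if $j\le(1-\eps)\kappa$, and at most $n^{-\eps/2}/j!$ otherwise, so $\Lambda(x)=o(1)$. Hence $s=n^{1/2+o(1)}$ and $\Psi\sim(\log n)/(2p)$, and the theorem follows from \eqref{eq:FW}.
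\end{proof}

\subsection{Proof of Corollaries~\ref{cor:jump} and~\ref{cor:more}}
\begin{proof}[Proof of Corollary~\ref{cor:jump}]
Since $np^3\to0$, we have $\Lambda(x)\sim e^{-np^2}px/2+p^3x^2/6$ uniformly for $0<x\le n$. Thus $\Lambda(np)=O(1)$ and $\Lambda(n^{0.95})\gg\log n$, which gives $np\le s\le n^{0.95}$. So $\Psi=n/s$ and $L=\log\Psi=\Theta(\log n)$. Equation \eqref{def:s} becomes
\[
(1+o(1))L\Psi^2=\tfrac12e^{-np^2}np\,\Psi+\tfrac16p^3n^2.
\]
Solving this quadratic equation gives the claimed formula with $L$ in place of $\ell$. Taking logarithms in that formula shows that $L=\ell+O(\log\log n)$, so $L\sim\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
In all three cases $\Psi\sim\log(np/s)/p$ by Lemma~\ref{lem:s}(d), and we read off $s$ from Lemma~\ref{lem:s}(a). In (i) we have $\theta_k\to1$, so $s=n^{\rho k/2+o(1)}$. In (ii) we have $\theta_k=n^{-c}$, so
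\[
s=n^{1/2+\min\{c/(k-1),\,1/(2k)\}+o(1)}.
\]
In (iii) we have $\theta_3^{-1/2}\ge n^{1/6}\ge p^{-1/2}$. Hence $s=\Theta(p^{-2}(\log n)^{1/3})$ and $np/s=\Theta((\log n)^{2/3})$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
When $np/s$ is bounded, the constants in \eqref{def:s} affect the leading term of $\chi_c(\Gnp)$. For $p=n^{-\rho+o(1)}$ with $0<\rho<2/5$ they do not, and the proof in Section~\ref{sec:main} shows that whp
\[
\log(np/s)-\log\log(np/s)-O(1)\le p\,\chi_c(\Gnp)\le\log(np/s)+O(1).
\]
The loss in the lower bound comes from allowing every color class to have $\Theta(s)$ vertices outside a neighborhood. We do not know whether a coloring can exploit this freedom in most of its classes at once.

\begin{problem}
For $p=n^{-\rho+o(1)}$ with $0<\rho<2/5$, determine the typical value of $\chi_c(\Gnp)$ up to an additive error of $O(1/p)$.
\end{problem}

\end{document}
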